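\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\Gal}{Gal}
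\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IR}{IR}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\tr}{tr}

\title{\'Etale companions via monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a smooth scheme over a finite field of characteristic $p$, consider an irreducible lisse Weil sheaf or overconvergent $F$-isocrystal whose determinant has finite order. By work of Deligne, Drinfeld, Abe--Esnault, and Kedlaya, it is pure, its Frobenius polynomials are defined over one number field, and it has $\ell$-adic companions for all $\ell\neq p$. We give a short deduction of this theorem from the case of curves (due to L.~Lafforgue and Abe). The deduction uses neither semistable reduction nor cohomology of positive degree on varieties of dimension greater than one, and it includes proofs of the steps usually quoted from Deligne and Drinfeld. The main new ingredient is a power series estimate, which shows that an irreducible overconvergent $F$-isocrystal on affine space stays irreducible on certain explicit monomial curves.
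\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Coefficient objects and Deligne's conjecture}

Let $k$ be a field with $q$ elements, let $p$ be its characteristic, and let $X$ be a smooth $k$-scheme of finite type. Every prime gives rise to a category of local systems on $X$, whose members are called \emph{coefficient objects}. For a prime $\ell\neq p$ they are the lisse Weil $\Qbar_\ell$-sheaves (the \emph{\'etale case}). For the prime $p$ they are the overconvergent $F$-isocrystals with coefficients in $\Qbar_p$ (the \emph{crystalline case}).

At each closed point $x$, a coefficient object $\calE$ has a Frobenius polynomial $P(\calE_x,T)=\det(1-TF_x\mid\calE_x)$. Given an identification of the algebraic numbers in two coefficient fields, two objects are \emph{companions} if their Frobenius polynomials have algebraic coefficients and agree at every $x$.

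We give a new proof of the following statement, which is the main theorem of Kedlaya's paper \cite[Theorem~1.3]{Ked22}. It consists of parts (i)--(v) of Deligne's conjecture \cite[1.2.10]{Del80} for smooth $X$, extended to crystalline $\calE$.

\begin{theorem}\label{T:main}
Let $\calE$ be an irreducible coefficient object of rank $r$ on $X$, \'etale or crystalline, whose determinant has finite order. Let $x$ range over the closed points of $X$.
\begin{enumerate}
\item[(i)] The roots of $P(\calE_x,T)$ have absolute value $1$ under every embedding of the coefficient field into $\CC$.
\item[(ii)] There is a number field $E$ such that $P(\calE_x,T)\in E[T]$ for all $x$.
\item[(iii)] The roots of $P(\calE_x,T)$ are units at all finite places not above $p$.
\item[(iv)] At each place $v$ above $p$, these roots have valuation at most $\frac r2\,v(\#\kappa(x))$.
\item[(v)] For every prime $\ell\neq p$ and every identification of algebraic numbers, $\calE$ has an $\ell$-adic companion which is irreducible and has determinant of finite order.
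\end{enumerate}
\end{theorem}

\subsection{From curves to higher dimensions}

For curves, Theorem~\ref{T:main} comes from the Langlands correspondence of L.~Lafforgue \cite{Laf02} and Abe \cite{Abe18a}. Like all earlier treatments, we take this case as given. The known deductions of the general case, by Abe--Esnault \cite{AE19} and Kedlaya \cite{Ked22} (see also Cadoret's survey \cite{Cad19}), have four components.
\begin{enumerate}[label=$\bullet$]
\item A Lefschetz theorem provides a curve on which $\calE$ stays irreducible. In the crystalline case, Abe--Esnault prove it with arithmetic $\mathcal D$-modules, and Kedlaya with weights and direct images in rigid cohomology.
\item The semistable reduction theorem \cite{Ked11} makes a crystalline $\calE$ tame on all curves at once, after an alteration of $X$.
\item Given this uniform tameness, a theorem of Deligne \cite[Remarque~3.10]{Del12} produces the number field.
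\item Given uniform tameness and the number field, a theorem of Drinfeld \cite[Theorem~2.5]{Dri12} glues the companions on curves.
\end{enumerate}

\subsection{Working over affine space}

Our proof invokes none of these four theorems. Locally $X$ is finite \'etale over $\AAA^d$, and on $\AAA^d$ an $F$-isocrystal is just a collection of matrices of power series. The argument runs as follows.
\begin{enumerate}[label=$\bullet$]
\item We restrict to monomial curves $t\mapsto(t^{a_1},\dots,t^{a_d})$. These commute with the Frobenius lift $t_i\mapsto t_i^q$, which gives a bound for horizontal sections that is uniform in the curve. They also keep the monomials of low degree apart, so the bound can be read on $\AAA^d$. This yields the Lefschetz theorem (\S\ref{S:slicing}).
\item On a polynomial curve of degree $n$, the trivial estimate for the connection matrix bounds the Swan conductor by $O(n)$. This is all that Deligne's counting argument needs, and we only have to carry it out on the affine line (\S\ref{S:algebraicity}).
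\item For gluing, it is enough to have tameness on the general fiber of a family of curves, which follows from the local monodromy theorem for the generic fiber (\S\ref{S:tame}). Following Wiesend and Drinfeld, we deduce that the Frobenius polynomials become trivial modulo $\ell^n$ on a finite \'etale cover. The companion is then a limit of the graphs of the companions on curves (\S\ref{S:companions}).
\end{enumerate}

The results quoted about coefficient objects are stated in \S\S\ref{S:coefficients}--\ref{S:curves}. We also use classical facts about \'etale fundamental groups (Chebotar\"ev density, purity of the branch locus, tame specialization) and Weil II on the affine line. The proof of Abe's theorem itself rests on the full machinery of $p$-adic cohomology; the simplification here concerns the passage from curves to general $X$. The ideas taken from earlier work are credited where they occur and in \S\ref{S:comparison}.

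\section{Coefficient objects}\label{S:coefficients}

In this section we fix conventions and collect some general facts.

\begin{notation}
Let $k_n\subset\kbar$ be the extension of $k$ of degree $n$, and put $\deg x=[\kappa(x):k]$. A \emph{curve} is a smooth, connected, separated $k$-scheme of dimension $1$. It need not be geometrically connected, since coefficient objects and their Frobenius polynomials do not depend on the choice of base field. For any morphism $Y\to X$, we write $\calE|_Y$ for the pullback. Base points of fundamental groups are suppressed.

The \emph{eigenvalues} of $\calE$ are those of the operators $F_x$. An object is \emph{constant} if it comes from $\Spec k$. Tensoring with a constant object of rank $1$ is a \emph{constant twist}; it multiplies the eigenvalues at $x$ by $\alpha^{\deg x}$ for a fixed $\alpha$.

An irreducible Weil sheaf with determinant of finite order is a continuous representation of $\pi_1$ \cite[1.3.14]{Del80}. From now on, \emph{\'etale coefficient object} means a continuous representation of $\pi_1$.

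The letter $\ell$ denotes the prime $\neq p$ at which we look for companions. We fix arbitrary embeddings of $\Qbar$ into $\CC$, into $\Qbar_\ell$, and (independently) into the coefficient field of the given object. For $\sigma\in\Gal(\Qbar/\QQ)$, a \emph{$\sigma$-companion} of $\calE$ is an $\ell$-adic object with Frobenius polynomials $\sigma P(\calE_x,T)$. As the embeddings are arbitrary, every existence statement for companions also applies to $\sigma$-companions.
\end{notation}

\subsection{Basic operations}

For crystalline $\calE$, let $H^0(X,\calE)$ be the space of horizontal sections, with its linear action of the $q$-power Frobenius.

\begin{prop}\label{P:basic}
Coefficient objects have the following properties.
\begin{enumerate}
\item[(a)] Pullback is an exact tensor functor. For $h\colon X\to Y$ finite \'etale, there is a pushforward $h_*$ which commutes with base change and preserves $H^0$. In particular,
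\begin{equation}\label{E:push}
P((h_*\calE)_y,T)=\prod_{h(x)=y}P(\calE_x,T^{[\kappa(x):\kappa(y)]}).
\end{equation}
\item[(b)] An irreducible object stays irreducible on every dense open subscheme.
\item[(c)] A crystalline object on $\AAA^d$ is given, for some finite extension $L$ of $W(k)[1/p]$, by a finite free module over the ring $L\langle t_1,\dots,t_d\rangle^\dagger$ of series converging on some polydisc of radius greater than $1$. This module carries an integrable connection and a horizontal isomorphism with its pullback under the $L$-linear substitution $t_i\mapsto t_i^q$. Its formal horizontal sections at the origin converge on the open unit polydisc.
\end{enumerate}
\end{prop}
\begin{proof}
The \'etale cases are elementary. In the crystalline case, see \cite[\S2]{Ked06} for (a) and (c), \cite[Theorem~6.7]{Ked04b} for the freeness in (c), and \cite[Proposition~5.3.1]{Ked07} for (b). The last assertion of (c) says that an isocrystal is trivial on the tube of a point.
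\end{proof}

\subsection{Maps to affine space and from curves}

The next lemma is from \cite{Ked05b}; we recall the short proof, as in \cite[\S5.2]{Ach17}.

\begin{lemma}\label{L:affine}
Every point of $X$ has a connected open neighborhood which is finite \'etale over some $\AAA^d_k$.
\end{lemma}
\begin{proof}
Take a connected affine neighborhood $\Spec R$ and generators $x_1,\dots,x_n$ of $R$ such that $dx_1,\dots,dx_d$ is a basis of $\Omega^1_{R/k}$. If $n>d$, the $x_i$ satisfy a polynomial relation. As in Nagata's proof of Noether normalization, replacing $x_i$ by $x_i-x_n^{e^i}$ for $i<n$, with $e$ large, makes $R$ finite over $k[x_1,\dots,x_{n-1}]$. If $p\mid e$, the $dx_i$ do not change. Repeat until $n=d$.
\end{proof}

We say that a curve $C\to X$ \emph{passes through} a closed point $x$ if some point of $C$ above $x$ has residue field $\kappa(x)$. It does so \emph{in the direction} of a line in $T_xX$ if that line is the image of the tangent map at such a point. The following is Hilbert's irreducibility theorem with approximation, in the form of \cite[Theorem~2.15]{Dri12}.

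\begin{prop}\label{P:hilbert}
Let $X$ be affine and connected of positive dimension, let $U\subseteq X$ be open and dense, and let $G$ be a finite quotient of $\pi_1(U)$. Given finitely many closed points of $X$ and a tangent line at each, there is a curve $C\to X$ passing through these points in these directions, such that $C_U=C\times_XU$ is nonempty and $\pi_1(C_U)\to G$ is surjective.
\end{prop}

\begin{cor}\label{C:etale slicing}
For $X$ as above, let $\calF$ be an irreducible \'etale object on $X$. Through every closed point there passes a curve on which $\calF$ is irreducible.
\end{cor}
\begin{proof}
By Burnside's theorem, some elements $g_i\in\pi_1(X)$ map to a basis of the endomorphism algebra of a stalk of $\calF$. By continuity, this stays true when each $g_i$ is moved within its coset modulo a small open normal subgroup. Apply Proposition~\ref{P:hilbert} to the quotient by this subgroup.
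\end{proof}

\section{Curves}\label{S:curves}

We now state the input from dimension $1$ and draw a few consequences.

\subsection{Consequences of the Langlands correspondence}

\begin{defn}
Let $\Lambda\subset\Qbar^\times$ be the group of numbers having absolute value $1$ at all places, finite or infinite, not above $p$. It is stable under $\Gal(\Qbar/\QQ)$ and under extraction of roots. A coefficient object is \emph{admissible} if all of its eigenvalues lie in $\Lambda$. Thus parts (i) and (iii) of Theorem~\ref{T:main} hold as soon as $\calE$ is admissible.
\end{defn}

\begin{theorem}[L.~Lafforgue, Abe, V.~Lafforgue]\label{T:curves}
Let $C$ be a curve.
\begin{enumerate}
\item[(a)] Every object of rank $1$ on $C$ is a constant twist of the object attached to a character of $\pi_1(C)$ of finite order.
\item[(b)] Theorem~\ref{T:main} holds for $X=C$.
\end{enumerate}
\end{theorem}
\begin{proof}
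Part (a) comes from class field theory; see \cite[1.3.4]{Del80} and \cite[Lemma~6.1]{Abe18b}. For (b), see \cite[Th\'eor\`eme~VII.6]{Laf02} and \cite[Theorems~4.2.2, 4.4.1]{Abe18a}, together with \cite[Corollaire~2.2]{Laf11} for the constant in (iv).
\end{proof}

Part (b) of the next corollary is an observation of Deligne \cite[Proposition~1.9]{Del12}, and part (c) is a crude form of \cite[Lemma~2.7]{Dri12}.

\begin{cor}\label{C:admissible}
The following statements hold.
\begin{enumerate}
\item[(a)] An admissible object on a curve has a semisimple $\ell$-adic companion, which is irreducible if the given object is.
\item[(b)] If $X$ is affine and connected and the eigenvalues of $\calE$ at one closed point lie in $\Lambda$, then $\calE$ is admissible.
\item[(c)] Given $r$ and a finite extension $L_0$ of $\QQ_\ell$, there is a finite extension of $L_0$, with ring of integers $O$, with the following property. If the object in (a) has rank $r$ and eigenvalues in $L_0$, then its companion is given by a continuous homomorphism $\pi_1(C)\to\GL_r(O)$.
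\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{T:curves}(a), an irreducible object on a curve is the twist, by some $\alpha$, of one with determinant of finite order. The latter is admissible and has an irreducible companion. Hence the given object is admissible if and only if $\alpha\in\Lambda$, and this can be tested at any one point. In that case $\alpha$ is an $\ell$-adic unit, so we can twist the companion by $\alpha$ too. Summing over constituents gives (a), and gives (b) for curves. For general $X$, join two points by a curve (Proposition~\ref{P:hilbert}).

In (c), the character of the companion takes values in $L_0$ by Chebotar\"ev density. So $\Gal(\Qbar_\ell/L_0)$ permutes the characters of the irreducible constituents, and each of them takes values in an extension $L_1/L_0$ of degree at most $r$. The image of that constituent spans a central simple $L_1$-algebra, which is split by an extension of degree at most $r$. Now $L_0$ has only finitely many extensions of degree at most $r^2$. Take their compositum, and choose a stable lattice.
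\end{proof}

\subsection{Ramification and radii of convergence}

For a power series or Laurent series $f=\sum c_\alpha t^\alpha$, put $|f|_\rho=\sup_\alpha|c_\alpha|\rho^{|\alpha|}\in[0,\infty]$, where $|\alpha|$ is the sum of the exponents. For vectors and matrices, take the maximum over the entries.

\begin{defn}
Let $M$ be a differential module on a $p$-adic annulus with coordinate $t$, and let $\partial=d/dt$. Choose finitely many generators $e_i$ of $M$ and $e_j^\vee$ of its dual. The \emph{intrinsic radius of convergence} of $M$ at radius $\rho$ is
\begin{equation}\label{E:IR}
\IR(M,\rho)=\min\Bigl\{1,\ \rho^{-1}\min_{i,j}\liminf_{n\to\infty}\bigl|\langle e_j^\vee,\partial^ne_i\rangle/n!\bigr|_\rho^{-1/n}\Bigr\}.
\end{equation}
By Taylor's formula, $\rho\IR(M,\rho)$ is the largest radius $\leq\rho$ of an open disc, centered at a generic point of norm $\rho$, on which $M$ is trivial \cite[Chapter~9]{Ked10}. So $\IR$ is independent of the generators, and is unchanged when $(t,\rho)$ is replaced by $(t^{-1},\rho^{-1})$. Since $\log|f|_\rho$ is convex in $\log\rho$, formula \eqref{E:IR} shows that $\log\IR(M,\rho)$ is concave in $\log\rho$.
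\end{defn}

\begin{prop}\label{P:local}
Let $\calE$ be an overconvergent $F$-isocrystal on a smooth curve over a perfect field of characteristic $p$. Let $z$ be a rational boundary point, and let $M$ be the associated differential module on an annulus $\epsilon<|t|<1$.
\begin{enumerate}
\item[(a)] The module $M$ becomes unipotent over a finite separable extension of the local field at $z$. It thereby defines a representation of the inertia group with finite image, compatibly with pullback. If $\calE$ comes from a representation of $\pi_1$ with finite image, this is the restriction of that representation.
\item[(b)] If $\beta$ is the highest ramification break of this representation, then $\IR(M,\rho)=\rho^\beta$ for all $\rho<1$ close to $1$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) is the local monodromy theorem of Andr\'e, Kedlaya, and Mebkhout \cite[Theorem~1.1]{Ked04a}. Part (b) is due to Christol--Mebkhout, Crew, Matsuda, and Tsuzuki; see \cite[Theorem~5.23]{Ked05a}.
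\end{proof}

Thus a coefficient object of either kind on a curve $C$ has ramification breaks at each geometric boundary point. Forgetting the coefficient field of an isocrystal does not affect its highest break. Let $\Swan(\calE)$ be the sum of all breaks at all geometric boundary points, with multiplicities. The object is \emph{tame} if $\Swan(\calE)=0$. The trace formula and the Grothendieck--Ogg--Shafarevich formula (\cite[Th\'eor\`eme~6.3]{ELS93} and \cite[Theorem~4.3.1]{Ked06} in the crystalline case) show that $\prod_xP(\calE_x,T^{\deg x})^{-1}$ is a rational function of degree $\Swan(\calE)-\rank(\calE)\chi_c(C_{\kbar})$. Consequently,
\begin{equation}\label{E:swan}
\Swan(\calF)=\Swan(\calE)\qquad\text{for every $\sigma$-companion $\calF$ of $\calE$.}
\end{equation}

\subsection{Traces on the affine line}

The following is a version for $\AAA^1$ of Deligne's \cite[Proposition~2.5]{Del12}; see also \cite{EK12}.

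\begin{lemma}\label{L:traces}
Let $\calF_1,\calF_2$ be admissible $\ell$-adic objects of rank $r$ on $\AAA^1$ with $\Swan(\calF_i)\leq B$. Suppose that their Frobenius traces agree on $\AAA^1(k_j)$ for $2r$ consecutive positive integers $j$, all satisfying $q^{j/2}>2r^3B$. Then their traces agree on $\AAA^1(k_j)$ for every $j$.
\end{lemma}
\begin{proof}
Let $\delta$ be the difference of the two characters, and let $\Delta_j\subset\pi_1(\AAA^1)$ be the set of elements mapping to the $j$-th power of Frobenius in $\Gal(\kbar/k)$. We first show that $\delta=0$ on $\Delta_j$ for each of the given $j$.

Decompose $\calF_1$ and $\calF_2$ into irreducible constituents over $k_j$, and apply Clifford theory. If a constituent is not geometrically irreducible, then each element of $\Delta_j$ permutes its geometric isotypic components without fixing any, and so has trace $0$. Two geometrically irreducible constituents which are geometrically isomorphic are constant twists of each other, so their characters are proportional on $\Delta_j$. Hence on $\Delta_j$, the function $\delta$ is a linear combination of the characters of at most $2r$ constituents $\calV_a$ which are geometrically irreducible and pairwise geometrically nonisomorphic.

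The breaks of $\calV_a\otimes\calV_b^\vee$ at $\infty$ are at most $B$. By Grothendieck--Ogg--Shafarevich, its $H^1_c$ has dimension at most $r^2B$. Its $H^2_c$ is $\Qbar_\ell(-1)$ if $a=b$ and is $0$ otherwise. By the trace formula and Weil II \cite[3.3.1]{Del80}, the matrix
\[
\Bigl(q^{-j}\sum_{x\in\AAA^1(k_j)}\tr(F_x\mid\calV_a)\tr(F_x\mid\calV_b^\vee)\Bigr)_{a,b}
\]
differs from the identity by at most $r^2Bq^{-j/2}<1/(2r)$ in each entry. It is therefore invertible, so the trace functions of the $\calV_a$ on $\AAA^1(k_j)$ are linearly independent. By hypothesis, then, the linear combination above is zero.

Now fix $f\in\Delta_1$. For $\gamma\in\Delta_0$, the Cayley--Hamilton theorem gives a linear recurrence of order $2r$, with nonzero first and last coefficients, for the sequence $(\delta(\gamma f^j))_{j\in\ZZ}$. This sequence has $2r$ consecutive zeros, so it vanishes.
\end{proof}

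\section{Higher-dimensional varieties}

In this section we prove Theorem~\ref{T:main}. Nearly all of the work takes place on the open sets supplied by Lemma~\ref{L:affine}.

\begin{hypothesis}\label{H:main}
In \S\S\ref{S:slicing}--\ref{S:companions}, assume that $X$ is connected and that $h\colon X\to\AAA^d$ is finite \'etale, with $d\geq2$. Let $\calE$ be as in Theorem~\ref{T:main}.
\end{hypothesis}

\subsection{Lefschetz slicing by monomial curves}\label{S:slicing}

For $m\geq2$, define
\[
\varphi_m\colon\AAA^1\to\AAA^d,\qquad t\mapsto t^a=(t^{a_1},\dots,t^{a_d}),\qquad a_i=m^d+m^{i-1}.
\]
The exponents all lie in $[m^d,2m^d]$, and for $\alpha,\alpha'\in\ZZ_{\geq0}^d$ we have
\begin{equation}\label{E:kronecker}
|\alpha|<m\ \text{ and }\ a\cdot\alpha'=a\cdot\alpha\quad\Longrightarrow\quad\alpha'=\alpha.
\end{equation}
Indeed, $m^d|\alpha'|\leq a\cdot\alpha<m^{d+1}$ gives $|\alpha'|<m$. Both $\alpha$ and $\alpha'$ are then given by the last $d$ digits of $a\cdot\alpha$ in base $m$.

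\begin{lemma}\label{L:monomial}
Let $\calV$ be a crystalline object on $\AAA^d$. For all large $m$, the restriction map $H^0(\AAA^d,\calV)\to H^0(\AAA^1,\varphi_m^*\calV)$ is bijective.
\end{lemma}
\begin{proof}
Choose $L$ and a basis as in Proposition~\ref{P:basic}(c), and let $n$ be the rank. Let $A$ be the matrix of Frobenius, and let $Y=\sum_\alpha Y_\alpha t^\alpha$ be the fundamental matrix of formal horizontal sections with $Y(0)=1$. Frobenius preserves horizontal sections, so
\begin{equation}\label{E:frobenius}
A(t_1,\dots,t_d)\,Y(t_1^q,\dots,t_d^q)=Y(t_1,\dots,t_d)\,A(0).
\end{equation}
For $v\in L^n$, put $y_v(t)=Y(t^a)v$. Evaluation at the origin identifies the two spaces of horizontal sections (over $L$) with
\[
H=\{v: Yv\text{ is overconvergent}\}\ \subseteq\ H_m=\{v: y_v\text{ is overconvergent}\}.
\]
By \eqref{E:frobenius}, $H_m$ is stable under $A(0)$, and
\begin{equation}\label{E:frobenius2}
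y_v(t^q)=A(t^a)^{-1}\,y_{A(0)v}(t).
\end{equation}

We first bound the $y_v$ uniformly in $m$. Fix $\lambda>1$ with $|A^{-1}|_\lambda<\infty$, and put
\[
c=\log\bigl(|A^{-1}|_\lambda\,|A(0)|\bigr)\geq0,\qquad c'=\log|Y|_{\lambda^{-1/2}}<\infty.
\]
These constants do not depend on $m$. If $H_m\neq0$, define for $s\in\RR$
\[
\rho(s)=\lambda^{s/(2m^d)},\qquad
\mu(s)=\sup_{0\neq v\in H_m}\log\frac{|y_v|_{\rho(s)}}{|v|}\in[0,\infty].
\]
The function $\mu$ is convex, being a supremum of affine functions. Since $a_i\geq m^d$, we have $\mu(-1)\leq c'$. Since $a_i\leq2m^d$, equation \eqref{E:frobenius2} gives
\[
\mu(qs)\leq\mu(s)+c\qquad(0\leq s\leq1).
\]
As $H_m$ is finite-dimensional, $\mu(s)$ is finite for small $s>0$. Iterating the last inequality shows that $\mu(1)$ and $\mu(q)$ are finite. By convexity,
\[
\frac{\mu(1)-\mu(-1)}{2}\leq\frac{\mu(q)-\mu(1)}{q-1}\leq c,
\qquad\text{so}\qquad \mu(1)\leq c'+2c.
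\]
By \eqref{E:kronecker}, for $|\alpha|<m$ the coefficient of $t^{a\cdot\alpha}$ in $y_v$ is $Y_\alpha v$. Moreover $\rho(1)^{a\cdot\alpha}\geq\lambda^{|\alpha|/2}$. Therefore
\begin{equation}\label{E:bound}
|Y_\alpha v|\leq \exp(c'+2c)\,\lambda^{-|\alpha|/2}\,|v|\qquad(v\in H_m,\ |\alpha|<m).
\end{equation}

Suppose that $H_m\neq H$ for infinitely many $m$. Fix a complement $H'$ to $H$ in $L^n$, and for these $m$ choose $v_m\in H_m\cap H'$ of norm $1$. Since $L$ is locally compact, a subsequence converges to some $v\in H'$ of norm $1$. This $v$ satisfies the inequality in \eqref{E:bound} for every $\alpha$. Hence $v\in H$, a contradiction.
\end{proof}

To pass from sections to subobjects, we use the finiteness of monodromy in rank $1$, as do \cite{AE19} and \cite{Ked22}.

\begin{prop}\label{P:slicing}
There is a curve $C\to X$ such that $\calE|_C$ is irreducible. Consequently, $\calE$ is admissible.
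\end{prop}
\begin{proof}
The second assertion follows from the first by Theorem~\ref{T:curves}(b) and Corollary~\ref{C:admissible}(b). By Corollary~\ref{C:etale slicing}, we may assume that $\calE$ is crystalline.

Let $C_m\to\AAA^1$ be the pullback of $h$ along $\varphi_m$. For any crystalline $\calV$ on $X$, Lemma~\ref{L:monomial} applied to $h_*\calV$ gives a Frobenius-equivariant isomorphism
\begin{equation}\label{E:H0}
H^0(X,\calV)\cong H^0(C_m,\calV)\qquad(m\gg0).
\end{equation}
For trivial $\calV$ of rank $1$, the Frobenius invariants count connected components. So $C_m$ is a curve for large $m$.

We next find an integer $N>0$, independent of $m$, such that $(\det\calW)^{\otimes N}$ is constant for every subobject $\calW\subseteq\calE|_{C_m}$. The Frobenius polynomials of $\calE$ have degree $r$ and coefficients in a fixed finite extension of $\QQ_p$. Thus all eigenvalues of $\calE$ lie in one finite extension $L'$ of $\QQ_p$. Let $N_0$ be the number of roots of unity in $L'$, and put $N=N_0\cdot(\deg h)!$. By Theorem~\ref{T:curves}(a), the eigenvalue of $\det\calW$ at a closed point $x\in C_m$ has the form $\delta_x=\chi(F_x)\alpha^{\deg x}$ with $\chi$ of finite order. Choose $x_0\in C_m$ above $0\in\AAA^1$; its degree $e$ is at most $\deg h$. Then
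\[
\chi(F_x)^e\,\chi(F_{x_0})^{-\deg x}=\delta_x^e\,\delta_{x_0}^{-\deg x}
\]
is a root of unity in $L'$. Hence $\chi(F_x)^N=(\chi(F_{x_0})^{N/e})^{\deg x}$, and $\chi^N$ is constant by Chebotar\"ev density. This proves that $N$ has the required property.

Now take $m$ so large that $C_m$ is connected and \eqref{E:H0} holds for $\calV=(\wedge^s\calE)^{\otimes N}$ for all $0<s<r$. Suppose that $\calW\subset\calE|_{C_m}$ has such a rank $s$. Then $(\det\calW)^{\otimes N}$ is generated by a horizontal section which is a Frobenius eigenvector. By \eqref{E:H0}, this section extends to a Frobenius eigenvector $w\in H^0(X,(\wedge^s\calE)^{\otimes N})$. Exterior multiplication with the first tensor factor of $w$ defines a horizontal map
\[
\calE\to\wedge^{s+1}\calE\otimes(\wedge^s\calE)^{\otimes(N-1)}
\]
which commutes with Frobenius up to a nonzero scalar. Its kernel is a subobject of $\calE$ whose restriction to $C_m$ is $\calW$. This contradicts the irreducibility of $\calE$.
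\end{proof}

\subsection{Uniform algebraicity on affine space}\label{S:algebraicity}

Our next aim is to confine the eigenvalues of $\calE$ to a finite extension of $\QQ_\ell$. We begin with a bound for ramification.

\begin{lemma}\label{L:linear}
Let $\calV$ be a coefficient object on $\AAA^d$. There is a constant $c$ such that $\Swan(\varphi^*\calV)\leq cn$ whenever $n\geq1$ and $\varphi\colon\AAA^1\to\AAA^d$ is given by polynomials of degree at most $n$.
\end{lemma}
\begin{proof}
It is enough to bound the highest break $\beta$ of $\varphi^*\calV$ at $\infty$. Suppose first that $\calV$ is crystalline, with connection matrix $\sum_iD_i\,dt_i$. Choose $\lambda>1$ such that the $D_i$ converge on the closed polydisc of radius $\lambda$, and put $B=\max_i\{1,\lambda|D_i|_\lambda\}$. Lift $\varphi$ to polynomials $f_1,\dots,f_d\in W(k)[t]$ of degree at most $n$, and put $\rho=\lambda^{1/n}$. Then $|f_i|_\rho\leq\lambda$, so the pullback $M$ of the connection is defined on $|t|\leq\rho$.

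The operator $d/dt$ has norm at most $1/\rho$ for $|\cdot|_\rho$. So the connection matrix $\sum_iD_i(f)f_i'$ of $M$ has norm at most $B/\rho$, and by induction the matrix of $\partial^j$ has norm at most $(B/\rho)^j$. As $|j!|\geq|p|^j$, formula \eqref{E:IR} gives $\IR(M,\rho)\geq|p|/B$.

On the other hand, Proposition~\ref{P:local}(b) in the coordinate $1/t$ gives $\IR(M,\rho')=(\rho')^{-\beta}$ for $\rho'>1$ close to $1$. By concavity, $\IR(M,\rho)\leq\rho^{-\beta}$. Comparing the two estimates yields
\[
\beta\leq n\,\frac{\log(B/|p|)}{\log\lambda}.
\]

Suppose now that $\calV$ is $\ell_0$-adic with $\ell_0\neq p$. Let $g\colon Y\to\AAA^d$ be a Galois \'etale cover trivializing a stable lattice modulo $\ell_0$. The higher ramification groups are pro-$p$, and the kernel of reduction is pro-$\ell_0$. So a higher ramification group which acts trivially on $\varphi^*Y$ also acts trivially on $\varphi^*\calV$. Thus $\beta$ is at most the highest break of $\varphi^*g_*\mathbf 1$, where $\mathbf 1$ is the trivial $F$-isocrystal on $Y$, and the first case applies.
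\end{proof}

\begin{prop}[after Deligne]\label{P:field}
The Frobenius polynomials of $h_*\calE$ have coefficients in a number field $E_0$. Consequently, the eigenvalues of $\calE$ lie in a finite extension of $\QQ_\ell$.
\end{prop}
\begin{proof}
The object $\calV=h_*\calE$ has rank $r'=r\deg h$, and it is admissible by Proposition~\ref{P:slicing} and \eqref{E:push}. Take $c$ as in Lemma~\ref{L:linear}, and choose $n_0\geq2r'$ such that $q^{(n-2r')/2}>2(r')^3cn$ for all $n>n_0$. Let $E_0$ be generated by the traces of $\calV$ on $\AAA^d(k_n)$ for $n\leq n_0$. We show by induction that $E_0$ also contains the traces on $\AAA^d(k_n)$ for each $n>n_0$.

Let $x\in\AAA^d(k_n)$ and write $k_n=k(\theta)$. Then $x=\varphi(\theta)$ for some $\varphi\colon\AAA^1\to\AAA^d$ given by polynomials over $k$ of degree less than $n$. For $\sigma\in\Gal(\Qbar/E_0)$, take a companion and a $\sigma$-companion of $\varphi^*\calV$. Their Swan conductors are at most $cn$ by \eqref{E:swan}, and their traces agree on $\AAA^1(k_j)$ for all $j<n$ by induction. By Lemma~\ref{L:traces}, their traces agree at $\theta$. Thus the trace of $\calV$ at $x$ is fixed by every such $\sigma$, which completes the induction.

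Newton's identities now give the first assertion. By \eqref{E:push}, each eigenvalue of $\calE$ is a power of an eigenvalue of $\calV$, so has degree at most $r'$ over $E_0$. The second assertion follows because $\QQ_\ell$ has only finitely many extensions of each degree.
\end{proof}

\subsection{Tame families of curves}\label{S:tame}

This subsection contains our substitute for semistable reduction.

\begin{defn}
A \emph{family of curves} is a morphism $C\to S$ of the following kind. The base $S$ is a smooth integral affine $k$-scheme, and $C$ is the complement of finitely many disjoint sections in a smooth proper $\overline C\to S$ with geometrically connected fibers of dimension $1$. We write $\Omega$ for an algebraic closure of $k(S)$. To \emph{extend} $S$ is to make a dominant base change $S'\to S$ with $S'$ smooth, integral, and affine and with $k(S')\subset\Omega$; this includes shrinking $S$. Any finite collection of schemes and morphisms of finite type over $\Omega$ spreads out after extending $S$.
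\end{defn}

\begin{lemma}\label{L:tame}
Let $Z$ be an integral scheme of finite type over $X$ with $\dim Z>0$. There are a family of curves $C\to S$ and a dominant morphism $C\to Z$ such that $\dim C=\dim Z$ and $\calE$ is tame on every closed fiber $C_s$.
\end{lemma}
\begin{proof}
Choose a subfield of $k(Z)$ of transcendence degree $\dim Z-1$ over $k$, and let $\Omega$ be its algebraic closure. A compositum of $\Omega$ and $k(Z)$ is the function field of a smooth connected affine curve $C_\Omega$ over $\Omega$ which dominates $Z$. This curve, or any finite cover of it, spreads out to a family with all the required properties except possibly tameness.

If $\calE$ is \'etale, choose the cover so that $C\to X$ factors through a cover trivializing a stable lattice modulo the coefficient prime. As in Lemma~\ref{L:linear}, $\calE$ is then tame on each fiber.

If $\calE$ is crystalline, forget its coefficient field and pull it back to an overconvergent $F$-isocrystal on $C_\Omega$ over $W(\Omega)[1/p]$. By Proposition~\ref{P:local}(a) and Krasner's lemma, it becomes tame on a finite cover of $C_\Omega$. Spread out this cover. It remains to show that for each boundary section $D$, after shrinking $S$, the object $\calE|_{C_s}$ is tame at $D_s$ for all closed $s$.

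After shrinking $S$, there is an affine open $V\subseteq C\cup D$ containing $D$, with a function $t$ which cuts out $D$ and defines an \'etale map $V\to S\times\AAA^1$. Lift this to an \'etale map $\mathfrak V\to\mathfrak S\times\widehat{\AAA}^1$ of smooth affine formal schemes over $W(k)$, and put $K=W(k)[1/p]$. The tube of $D$ in $\mathfrak V_K$ is $\mathfrak S_K\times\{|t|<1\}$. For some $\epsilon<1$, the isocrystal is realized by a vector bundle $M$ with connection on the affinoid $\{|t|\geq\epsilon\}\subset\mathfrak V_K$.

By smoothness, the geometric generic point and any closed point $s$ of $S$ lift to homomorphisms
\[
\calO(\mathfrak S)\to W(\Omega),\qquad\calO(\mathfrak S)\to W(\kappa(s)).
\]
The resulting pullbacks $M_\Omega$ and $M_s$ of $M$ to the annulus $\epsilon<|t|<1$ are the differential modules at $D_\Omega$ and $D_s$. The first homomorphism is injective modulo $p$, so it preserves $p$-adic norms. The second does not increase them.

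Choose generators $e_i$ of $M$ and $e_j^\vee$ of its dual, and let $\partial$ be $\partial/\partial t$ relative to $\mathfrak S$. On $\epsilon<|t|<1$, each function $\langle e_j^\vee,\partial^ne_i\rangle$ is a Laurent series in $t$ with coefficients in $\calO(\mathfrak S)[1/p]$. So its norm $|\cdot|_\rho$ at $s$ is at most its norm at $\Omega$. By \eqref{E:IR} and Proposition~\ref{P:local}(b),
\[
\IR(M_s,\rho)\geq\IR(M_\Omega,\rho)=1\qquad\text{for $\rho$ close to $1$.}
\]
By Proposition~\ref{P:local}(b) again, the highest break of $M_s$ is $0$.
\end{proof}

\subsection{\'Etale companions}\label{S:companions}

We can now glue the companions on curves.

\begin{notation}
By Proposition~\ref{P:field} and Corollary~\ref{C:admissible}, there is a single ring of integers $O$, finite over $\ZZ_\ell$, such that for every curve $C\to X$ the companion of $\calE|_C$ is a continuous homomorphism
\[
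\tau_C\colon\pi_1(C)\to\GL_r(O).
\]
Call a matrix $g\in\GL_r(O)$ \emph{$n$-trivial} if $\det(1-Tg)\equiv(1-T)^r\pmod{\ell^n}$. This condition depends only on $g$ modulo $\ell^n$. It passes to positive powers of $g$, since the coefficients of $\det(1-Tg^j)$ are universal integer polynomials in those of $\det(1-Tg)$.

Call a scheme $Y$ of finite type over $X$ \emph{$n$-trivial} if $P((\calE|_Y)_y,T)\equiv(1-T)^r\pmod{\ell^n}$ for all closed $y\in Y$. For the same reason, every scheme of finite type over $Y$ is then $n$-trivial. By Chebotar\"ev density,
\begin{equation}\label{E:cheb}
\text{if $C'\to C$ is a map of curves and $C'$ is $n$-trivial, then so is every element of $\tau_C(\pi_1(C'))$.}
\end{equation}
\end{notation}

The next two lemmas adapt arguments of Wiesend \cite{Wie06} and Drinfeld \cite[\S\S3, 5]{Dri12}.

\begin{lemma}\label{L:generic}
Let $Z$ be an integral scheme of finite type over $X$. For every $n$, there is a dominant morphism $Z'\to Z$ such that $Z'$ is integral, $n$-trivial, and of the same dimension as $Z$.
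\end{lemma}
\begin{proof}
We use induction on $\dim Z$. If $\dim Z=0$, a finite field extension suffices, because the eigenvalues lie in $O^\times$. Otherwise, take $C\to S$ as in Lemma~\ref{L:tame}, and put $G=\GL_r(O/\ell^n)$.

The tame fundamental group of $C_\Omega$ is topologically finitely generated \cite[XIII, 2.12]{SGA1}. So one connected finite \'etale cover $C'_\Omega\to C_\Omega$ trivializes all tame $G$-torsors. After extending $S$, it comes from a finite \'etale cover $C'\to C$ such that $C'\to S$ has geometrically connected fibers and a section $u$. By induction, after extending $S$ again, we may assume that $u(S)$ is $n$-trivial. We claim that $Z'=C'$ works.

Let $s\in S$ be closed, let $\overline s$ be a geometric point above it, and embed the strict henselization $R$ of $S$ at $\overline s$ into $\Omega$. By \eqref{E:swan}, the reduction of $\tau_{C_s}$ modulo $\ell^n$ gives a tame $G$-torsor on $C_{\overline s}$. By Grothendieck's specialization theorem \cite[XIII, 2.10]{SGA1}, this extends to a torsor on $C_R$ which is tame on $C_\Omega$, and hence trivial on $C'_\Omega$. Since $C'_R$ is normal, $\pi_1(C'_R)$ is generated by the images of $\pi_1(C'_\Omega)$ and, via $u$, of the absolute Galois group of the fraction field of $R$. The latter image is trivial because $\pi_1(\Spec R)=1$. So the torsor is trivial on $C'_R$, and therefore on $C'_{\overline s}$.

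Thus the restriction of $\tau_{C_s}$ to $\pi_1(C'_s)$ factors modulo $\ell^n$ through $\Gal(\kbar/\kappa(s))$. Every Frobenius element of $C'_s$ then acts modulo $\ell^n$ as a positive power of $F_{u(s)}$, whose image is $n$-trivial. As $s$ was arbitrary, $C'$ is $n$-trivial.
\end{proof}

\begin{lemma}\label{L:cover}
For every $n$, there is an $n$-trivial connected Galois \'etale cover of $X$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{L:generic} with $Z=X$. After shrinking $Z'$, it is finite, radicial, and surjective over a finite \'etale cover of some dense open $U\subseteq X$. Such a radicial map changes neither the closed points nor their residue fields. Taking a Galois closure, we obtain an $n$-trivial connected Galois \'etale cover $Y\to U$, with group $G$. Let $I\subseteq G$ be the image of $\ker(\pi_1(U)\to\pi_1(X))$. Then $Y/I$ extends to a Galois \'etale cover $X'\to X$. We show that $X'$ is $n$-trivial.

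We first choose tangent lines which detect ramification. Let $J$ be a normal subgroup of $G$ not containing $I$, and let $Y_J\to X$ be the normalization of $X$ in $Y/J$. This map is not \'etale, so by purity it is branched along a divisor. The singular locus of $Y_J$ has codimension at least $2$, and $G$ is transitive on geometric fibers. Hence for a general closed point $x_J$ of the divisor, $Y_J$ is smooth above $x_J$, and none of the at most $\#G$ tangent maps to $T_{x_J}X\otimes_{\kappa(x_J)}\kbar$ is surjective. Since $d\geq2$, we can take the $x_J$ distinct and with $\#\kappa(x_J)>\#G$. Then some $\kappa(x_J)$-rational line $l_J\subset T_{x_J}X$ is contained in none of the images.

If a curve $C$ meeting $U$ passes through $x_J$ in the direction $l_J$, then the pullback of $Y/J$ to $C_U$ is ramified at the corresponding point of $C$. Otherwise the arc $\Spec\kbar[[t]]\to X$ defined by $C$ would lift to $Y_J$ generically. It would then lift entirely, as $Y_J\to X$ is finite, contrary to the choice of $l_J$.

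Now let $x'\in X'$ be a closed point with image $x\in X$. By Proposition~\ref{P:hilbert}, choose a curve $C$ through $x$, and through each $x_J$ in the direction $l_J$, such that $\pi_1(C_U)\to G$ is surjective. The image $J_0\subseteq G$ of $\ker(\pi_1(C_U)\to\pi_1(C))$ is normal, and the pullback of $Y/J_0$ is unramified on $C$. So $J_0\supseteq I$ by the previous paragraph.

For $e=[\kappa(x'):\kappa(x)]$, the element $F_x^e\in\pi_1(C)$ has trivial image in $G/I$. Since $J_0\supseteq I$, it lifts to an element of $\pi_1(C_U)$ with trivial image in $G$, that is, to an element of $\pi_1(C\times_XY)$. By \eqref{E:cheb}, $\tau_C(F_x^e)$ is $n$-trivial. This is the required congruence at $x'$.
\end{proof}

\begin{prop}\label{P:companion}
The object $\calE$ has an $\ell$-adic companion.
\end{prop}
\begin{proof}
Put $\Pi=\pi_1(X)$. Since $X$ has only countably many finite \'etale covers, Lemma~\ref{L:cover} gives open normal subgroups $\Pi_1\supseteq\Pi_2\supseteq\cdots$ with trivial intersection such that the cover attached to $\Pi_n$ is $n$-trivial. Enumerate the closed points of $X$. By Proposition~\ref{P:hilbert}, choose a curve $C_n$ through the first $n$ of them such that $\pi_1(C_n)\to\Pi/\Pi_n$ is surjective. Let
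\[
\Gamma_n\subseteq\Pi\times\GL_r(O)
\]
be the image of $\pi_1(C_n)$ under the natural map and $\tau_{C_n}$.

By a diagonal argument, there is a subsequence along which, for each $j$, the image of $\Gamma_n$ in the finite group $Q_j=\Pi/\Pi_j\times\GL_r(O/\ell^j)$ is eventually constant. These eventual images form a surjective inverse system. Its limit is a closed subgroup $\Gamma\subseteq\Pi\times\GL_r(O)$ with three properties.
\begin{enumerate}
\item[(a)] The projection $\Gamma\to\Pi$ is surjective. Indeed, it is so modulo each $\Pi_j$.
\item[(b)] If $(1,g)\in\Gamma$, then $g$ is unipotent. Indeed, for each $j$ we have $g\equiv\tau_{C_n}(\gamma)\pmod{\ell^j}$ for some $n$ and some $\gamma\in\pi_1(C_n)$ mapping into $\Pi_j$. By \eqref{E:cheb}, $g$ is $j$-trivial for every $j$.
\item[(c)] For each closed $x\in X$, there is $(f,g)\in\Gamma$ with $f$ conjugate to $F_x$ and $\det(1-Tg)=P(\calE_x,T)$. Indeed, the pairs satisfying these two conditions form a compact set which meets $\Gamma_n$ for all large $n$. Its image in each $Q_j$ meets that of $\Gamma$, so it meets $\Gamma$.
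\end{enumerate}

Let $\tau$ be the semisimplification, over the fraction field of $O$, of the second projection $\Gamma\to\GL_r(O)$. By (b), the kernel of $\Gamma\to\Pi$ acts by unipotent matrices. By Kolchin's theorem it has a nonzero fixed vector in each irreducible summand of $\tau$; being normal, it acts trivially. By (a), $\tau$ descends to a representation of $\Pi$, which is continuous because $\Gamma\to\Pi$ is a quotient map of compact groups. By (c), this representation is a companion of $\calE$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

An irreducible object lives on one connected component, so we may assume that $X$ is connected. Suppose first that there is a finite \'etale map $h\colon X\to\AAA^d$. If $d=0$, then $\calE$ is a character of finite order and the theorem is clear. If $d=1$, it is Theorem~\ref{T:curves}(b). So assume Hypothesis~\ref{H:main}.

\begin{enumerate}[leftmargin=4em]
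\item[(i, iii)] By Proposition~\ref{P:slicing}, $\calE$ is admissible.

\item[(v)] Let $\calF$ be the companion from Proposition~\ref{P:companion}, and let $C$ be the curve from Proposition~\ref{P:slicing}. By Corollary~\ref{C:admissible}(a) and Chebotar\"ev density, $\calF|_C$ has the character of an irreducible representation. So $\calF|_C$ and $\calF$ are irreducible. If $(\det\calE)^{\otimes n}$ is trivial, then so is $(\det\calF)^{\otimes n}$, again by Chebotar\"ev density.

\item[(iv)] By Corollary~\ref{C:etale slicing}, $\calF$ stays irreducible on some curve through $x$. Apply Theorem~\ref{T:curves}(b) on that curve.

\item[(ii)] Take $E_0$ as in Proposition~\ref{P:field}. For each $\sigma\in\Gal(\Qbar/E_0)$, part (v) gives an irreducible $\sigma$-companion $\calF_\sigma$ of $\calE$. By \eqref{E:push}, $h_*\calF_\sigma$ and $h_*\calF$ have the same Frobenius polynomials, and hence the same semisimplification. As $\calF_\sigma$ is a summand of $h^*h_*\calF_\sigma$, it is one of the finitely many constituents of $h^*h_*\calF$. So the family $(P(\calE_x,T))_x$ has a finite orbit under $\Gal(\Qbar/E_0)$, and its coefficients generate a finite extension of $E_0$.
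\end{enumerate}

For general $X$, use Lemma~\ref{L:affine} to cover $X$ by finitely many nonempty open sets $U_i$ of the kind just treated. Each $\calE|_{U_i}$ is irreducible by Proposition~\ref{P:basic}(b). This gives (i)--(iv) on $X$, as well as irreducible companions $\calF_i$ on the $U_i$. By Chebotar\"ev density on $\bigcap_iU_i$, the $\calF_i$ define isomorphic representations of the absolute Galois group of $k(X)$. This representation is unramified on every $U_i$, so it factors through $\pi_1(X)$. It is the companion required in (v). \qed

\subsection{Comparison with earlier proofs}\label{S:comparison}

We close by separating what is borrowed from what appears to be new.

\begin{remark}
Lemma~\ref{L:monomial} combines two classical devices, Kronecker's substitution and Dwork's use of Frobenius to enlarge a disc of convergence. The uniform estimate \eqref{E:bound} and its use for slicing appear to be new. Comparisons of horizontal sections on $X$ and on curves were obtained by Abe--Esnault \cite{AE19} using arithmetic $\mathcal D$-modules, and by Grubb--Kedlaya--Upton \cite[\S3]{GKU22} using slope filtrations and exhaustive sequences of curves. D'Addezio \cite[\S4.4]{DAd23} refines the Lefschetz theorem of Abe--Esnault.

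In Proposition~\ref{P:slicing}, the reduction from subobjects to sections is a concrete form of a Tannakian lemma in \cite[\S1]{AE19}. The idea of bounding the exponent by counting roots of unity in a local field comes from \cite[\S\S4.1--4.2]{Ked22}. In that paper purity is proved first and slicing is deduced from it. Here slicing is proved directly and purity is a corollary, so no theory of weights for rigid cohomology enters.
\end{remark}

\begin{remark}
Both \cite{AE19} and \cite{Ked22} control ramification by semistable reduction. We replace it with Lemmas~\ref{L:linear} and~\ref{L:tame}, each of which is an inequality read off from \eqref{E:IR}. The behavior of radii of convergence under restriction to curves has been studied in much greater depth by Shiho \cite{Shi11}; only the easy inequality is needed here.

The induction in Proposition~\ref{P:field} is Deligne's \cite{Del12}. Applying it only to $h_*\calE$ removes the need to estimate the genus and the number of boundary points of auxiliary curves. The number field for $\calE$ itself is recovered at the end, from the companions.
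\end{remark}

\begin{remark}
The plan of \S\ref{S:companions} is that of Wiesend and Drinfeld. This includes triviality modulo $\ell^n$, the induction through fibrations, the detection of ramification by tangent directions (see also \cite{KS10}), and the removal of a unipotent normal subgroup by semisimplification. The use of compactness to pass to the limit over curves is due to Kerz \cite[\S4]{Dri12}.

In that proof, the covers for all $n$ must be \'etale over one open set and must come from a quotient of its fundamental group having an open pro-$\ell$ subgroup. One then needs Hilbert irreducibility for this infinite quotient, and the resulting sheaf must finally be extended to $X$. Taking a limit of subgroups of $\pi_1(X)\times\GL_r(O)$ instead lets us treat each $n$ separately, using finite groups only, and produces the sheaf on $X$ directly.
\end{remark}

\end{document}
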